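\documentclass[amsmath,amssymb,aps,prd,11pt,tightenlines,nofootinbib,notitlepage]{revtex4-1}
\usepackage{booktabs,hyperref}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gev}{\mathrm{GeV}}
\newcommand{\mev}{\mathrm{MeV}}
\newcommand{\ifb}{\mathrm{fb}^{-1}}

\begin{document}

\title{Higgs-CP Tests in Weak Boson Fusion with Arbitrary Rescattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak boson fusion is the leading LHC probe of $CP$ violation in the Higgs-gauge sector, but its interpretation assumes that rescattering in the $HVV$ vertex is negligible. We replace this assumption by two results, which hold in the factorized description of the process for form factors with arbitrary phases and momentum dependence. First, unitarity limits the expected significance of a fake signal to $(2\pi\Gamma_H\, r N)^{1/2}$. Here $N$ counts the Higgs events and $r$ is the fusion continuum per unit mass, relative to the Higgs rate. Second, at fixed momentum fractions and boson virtualities the $CP$-conserving asymmetry is a plane through a known point of the $Hjj$ Dalitz plot. This defines a genuine $CP$-odd observable, which requires no knowledge of the continuum or of the parton densities. Applied to published Fisher matrices, the first result raises the information that is protected against rescattering from 5.3 in $ZH$ production to more than 240 in weak boson fusion, for a new decay channel with a width up to $0.5~\mev$ and $r\le 0.01/\gev$.
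\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Whether the couplings of the Higgs boson to the electroweak gauge bosons conserve $CP$ is one of the basic questions the LHC can address. The leading channel is weak boson fusion (WBF), where a $CP$-odd coupling generates an asymmetry in the signed azimuthal angle $\Delta\phi_{jj}$ between the tagging jets~\cite{phijj}. Brehmer, Kling, Plehn, and Tait~\cite{bkpt} compared this channel with $ZH$ production and the decay $H\to4\ell$. For the coefficient $\theta=f_{W\widetilde W}v^2/\Lambda^2$ of the leading $CP$-odd operator and $100~\ifb$, they found a Fisher information of 359 in WBF, 5.3 in $ZH$ production, and 0.5 in the decay.

They also showed that the largest of these numbers comes with a condition. The WBF asymmetry tests naive time reversal, so a $CP$-conserving vertex with an absorptive phase produces it as well~\cite{atwood}. They concluded that only the two weaker channels offer genuine $CP$-odd observables~\cite{hanli}, whose expectation values vanish whenever $CP$ is conserved. Their study modelled the phases as constant imaginary Wilson coefficients and left momentum-dependent absorptive parts open. The condition is still in place. A 2026 ATLAS analysis assumes that on-shell particles in the loop corrections to the $HVV$ vertex can be neglected~\cite{atlas26}.

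To remove it, we ask three questions:
\begin{enumerate}
\item How large can an asymmetry from rescattering in the $HVV$ vertex be?
\item Is there a WBF observable which vanishes for every $CP$-conserving vertex?
\item How much of the WBF reach survives?
\end{enumerate}
The first answer is the bound in Eq.~\eqref{eq:bound}. Both bosons are spacelike, so the only states that can go on shell in the vertex are those into which the Higgs decays, and the small Higgs width limits their effect. The second answer is yes, and follows from the linear relation in Eq.~\eqref{eq:plane}. The third is given in Table~\ref{tab:summary}.

Our ingredients are well known. We use Watson's theorem~\cite{watson} for a resonance on a background~\cite{aitchison,weinberg}. Bounding a unitarity sum by measurable rates is an idea from kaon physics~\cite{bs}. The WBF helicity amplitudes can be found in Ref.~\cite{hlm}, and the structure-function description in Ref.~\cite{hvw}. At lepton colliders, where the beam charges are known, combinations of angular asymmetries separate real and imaginary couplings~\cite{lepton}. The closest precursor of our second result is the tree-level matrix element for constant couplings in the appendix of Ref.~\cite{bkpt}. To our knowledge, neither the bound nor the null test has been derived before.\bigskip

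We fix our assumptions in Secs.~\ref{sec:fact} and~\ref{sec:cp}, and our measure of sensitivity in Sec.~\ref{sec:stat}. The bound is derived in Sec.~\ref{sec:bound} and the null test in Sec.~\ref{sec:null}. We compare them with the existing tests in Sec.~\ref{sec:summary}. We run no simulations: all numbers come from closed formulas or from published values.

\subsection{Factorized weak boson fusion}
\label{sec:fact}

We work in the factorized description of WBF. Each proton emits one boson $V_i\in\{W^\pm,Z,\gamma\}$ with spacelike momentum $q_i$ and virtuality $Q_i^2=-q_i^2$, and the two bosons act as external probes of the Higgs sector. Light-quark and proton masses are neglected. If the bosons fuse into a spin-0 state, they have equal helicities $\lambda=0,\pm$. The most general $HVV$ vertex is therefore a vector of complex functions,
\begin{align}
G=\big(\,G_\lambda^{V_1V_2}(Q_1^2,Q_2^2)\,\big)\; .
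\end{align}
We make no expansion of $G$ in momenta or couplings. The expected density of signal events at the phase-space point $\Phi$ is
\begin{align}
n(\Phi)=L\,\epsilon(\Phi)\;G^\dagger\rho(\Phi)\,G\; .
\label{eq:density}
\end{align}
Here $L$ is the integrated luminosity, and $\epsilon$ is the efficiency times the branching ratio of the observed decay. The matrix $\rho$ contains the parton densities, currents, and propagators.

Let $\bar\Phi$ be the mirror image of $\Phi$ in a plane containing the beams. Up to a rotation this is naive time reversal, and it flips $\Delta\phi_{jj}$. We show in Appendix~\ref{app:amp} that
\begin{align}
\rho(\Phi)\ge0\qquad\text{and}\qquad\rho(\bar\Phi)=\rho(\Phi)^*\; .
\label{eq:rho}
\end{align}
This holds at leading order. It also holds to all orders in factorized QCD, if selections and observables depend on the hadronic final state only through $q_1$ and $q_2$. As in any asymmetry measurement, we take the efficiency, the detector response, and the background density $b(\Phi)$ to be mirror-symmetric.

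This setting covers arbitrary loops in the $HVV$ vertex, which is the rescattering considered in Refs.~\cite{bkpt,atlas26}. It does not cover gluon exchange between the quark lines~\cite{nonfact}, electroweak box diagrams~\cite{ewcorr}, or new particles exchanged directly between quarks. The first two are Standard Model corrections and have to be computed separately.

\subsection{CP and time reversal}
\label{sec:cp}

Conservation of $CP$ has two consequences for the vertex. Since $P$ flips the helicities and $C$ exchanges $W^+$ and $W^-$, a $CP$-even Higgs has
\begin{align}
G_\lambda^{V_1V_2}(Q_1^2,Q_2^2)=G_{-\lambda}^{\bar V_1\bar V_2}(Q_1^2,Q_2^2)\; .
\label{eq:cp}
\end{align}
For neutral bosons this means $G_+=G_-$. For $W$ bosons it allows $G_+\neq G_-$ if $C$ and $P$ are both broken, as happens through fermion loops in the Standard Model~\cite{hww}.

In addition, $CPT$ turns $CP$ invariance into time reversal invariance. Let $F_X$ be the amplitude for $V_1V_2\to X$ with given boson types and helicity, where $X$ runs over a basis of spin-0 states with invariant mass $m$. Let $S$ be the scattering matrix among these states. In a suitable basis $S$ is symmetric, and
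\begin{align}
F=S\,F^*\; .
\label{eq:watson}
\end{align}
This is Watson's theorem. Appendix~\ref{app:watson} derives it for two spacelike bosons.

\subsection{Significance and Fisher information}
\label{sec:stat}

We split the signal into even and odd parts, $n_\pm=[n(\Phi)\pm n(\bar\Phi)]/2$, and write $N=\int n$. For a mirror-odd observable $O$, the sum over Poisson-distributed events has the expected significance
\begin{align}
Z(O)=\frac{\left|\int O\,n_-\right|}{\sqrt{\int O^2\,(n_++b)}}\; .
\label{eq:z}
\end{align}
For a small $CP$-odd coefficient its maximum is $|\theta|\sqrt I$. Here $I$ is the Fisher information, and the maximum is reached by the optimal observable~\cite{optimal}.

Suppose that $Z(O)\le\eta$ in all $CP$-conserving theories under consideration. In the Gaussian limit, an observed significance $Z_\text{obs}$ then establishes $CP$ violation at $Z_\text{obs}-\eta$ standard deviations. We account for this by adding the largest possible bias linearly to the statistical error, which gives the effective information
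\begin{align}
I_\text{eff}=\frac{I}{(1+\eta)^2}\; .
\label{eq:ieff}
\end{align}

\section{Rescattering and the Higgs width}
\label{sec:bound}

An absorptive part needs an intermediate state which is produced in boson fusion and which couples to the Higgs. We therefore sort the states $X$ into channels $a$, for instance $b\bar b$ or a pair of new particles. Each channel has a Higgs partial width $\Gamma_a$ and a non-resonant spin-0 fusion cross section $\sigma_a$. We define
\begin{align}
r_a=\frac{\int\epsilon\;\dd\sigma_a/\dd m\,\big|_{m=m_H}}{\int\epsilon\;\dd\sigma_H}\qquad\text{and}\qquad r=\sum_a r_a\; ,
\label{eq:r}
\end{align}
where $\sigma_H$ is the WBF Higgs cross section summed over all decays. Both integrals carry the weight $\epsilon(\Phi)$ of the $CP$ analysis. Partial waves add incoherently, so the full continuum in a channel is an upper limit on its spin-0 part.

In this section we also assume that the Higgs is an isolated narrow resonance. The non-resonant amplitudes may be arbitrarily strong, but they vary only on a mass scale $M_0\gg\Gamma_H$. We drop terms of order $\Gamma_H/M_0$ in the asymmetry.

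\subsection{CP observables}

Our first result is that, if $CP$ is conserved, every mirror-odd observable obeys
\begin{align}
Z(O)\;\le\;\eta\equiv\sum_a\sqrt{2\pi\,\Gamma_a\,r_a\,N}\;\le\;\sqrt{2\pi\,\Gamma_H\,r\,N}\; .
\label{eq:bound}
\end{align}
In particular, no counting asymmetry of the signal exceeds $\sqrt{2\pi\Gamma_H r}$. The second inequality is the Cauchy-Schwarz inequality. We derive the first in three steps.\bigskip

First, we determine $\Imag G$. With $D=m^2-m_H^2+im_H\Gamma_H$, the amplitudes near the pole are
\begin{align}
S=S_0-i\,\frac{u\,u^T}{D}\qquad\text{and}\qquad F=F_0-\frac{u\,G}{D}\; .
\label{eq:pole}
\end{align}
The vector $u$ contains the Higgs decay amplitudes, and there is one such $F$ for each component of $G$. Phase-space factors are absorbed into the states, so that $\sum_{X\in a}|u_X|^2=2m_H\Gamma_a$. We use the identity
\begin{align}
\frac{2im_H\Gamma_H}{|D|^2}=\frac1{D^*}-\frac1D
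\label{eq:partial}
\end{align}
and compare the coefficients of $1$ and $1/D$ in $SS^\dagger=1$. This shows that $S_0$ is unitary and that $S_0u^*=u$~\cite{weinberg}. Using these relations and Eq.~\eqref{eq:partial} once more, we find
\begin{align}
S F^*=S_0F_0^*-\frac{u}{D}\left(G^*+i\,u^TF_0^*\right)\; .
\end{align}
Equation~\eqref{eq:watson} then requires $G-G^*=i\,u^TF_0^*$. The product $u^TF_0^*$ is therefore real, and
\begin{align}
\Imag G=\frac12\sum_X u_X^*\,F_{0,X}\; .
\label{eq:img}
\end{align}
This relation holds at every $Q_1^2$ and $Q_2^2$, and it involves no loop expansion.\bigskip

Second, we express its size through rates. By Eq.~\eqref{eq:rho},
\begin{align}
\|f\|^2=L\int\dd\Phi\;\epsilon\;f^\dagger\rho\,f
\end{align}
defines a seminorm on vectors of form factors, with $\|G\|^2=N$. The weighted rate for producing $X$ is $\|F_X\|^2\,\dd m^2/(2\pi)$. To confirm the normalization, note that the pole term in Eq.~\eqref{eq:pole} integrates to $\|G\|^2$ after the sum over $X$. The continuum involves the same matrix $\rho$, so Eq.~\eqref{eq:r} becomes
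\begin{align}
\sum_{X\in a}\|F_{0,X}\|^2=\frac{\pi}{m_H}\,r_aN\; .
\end{align}
We apply the triangle inequality to Eq.~\eqref{eq:img}, followed by the Cauchy-Schwarz inequality in each channel:
\begin{align}
2\,\|\Imag G\|\le\sum_a\Big(\sum_{X\in a}|u_X|^2\Big)^{1/2}\Big(\sum_{X\in a}\|F_{0,X}\|^2\Big)^{1/2}=\eta\; .
\label{eq:norm}
\end{align}
\bigskip

Third, we relate $\Imag G$ to the asymmetry. By Eq.~\eqref{eq:rho}, replacing $\Phi$ by $\bar\Phi$ in Eq.~\eqref{eq:density} is the same as replacing $G$ by $G^*$. Let $n_R$ and $n_I$ be the densities computed from $\Real G$ and from $\Imag G$ alone. Then
\begin{align}
n_+=n_R+n_I\qquad\text{and}\qquad n_-=-2L\epsilon\,\Imag\!\left[(\Real G)^T\rho\,\Imag G\right]\; .
\end{align}
Positivity of $\rho$ gives $n_-^2\le4n_Rn_I\le4n_+n_I$. Applying the Cauchy-Schwarz inequality to Eq.~\eqref{eq:z}, we obtain
\begin{align}
Z(O)^2\le\int\frac{n_-^2}{n_++b}\le4\int n_I=4\,\|\Imag G\|^2\le\eta^2\; .
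\label{eq:chain}
\end{align}
If $O$ is built from reconstructed momenta, we replace it by its conditional mean at fixed $\Phi$. That mean is again odd, has the same expectation value, and has no larger second moment. This proves Eq.~\eqref{eq:bound} at detector level too, including for observables defined by machine learning.\bigskip

Equation~\eqref{eq:norm} is an equality when a single state $X$ contributes, so its constant cannot be improved. An example is a pair of identical scalars with velocity $\beta$, decay amplitude $\kappa_H$, and fusion amplitude $\kappa_V$. Here $u=\kappa_H\sqrt{\beta/16\pi}$ and $F_0=\kappa_V\sqrt{\beta/16\pi}$. Equation~\eqref{eq:img} returns $\beta\kappa_H\kappa_V/(32\pi)$, the known imaginary part of the one-loop bubble.

The bound concerns the resonant signal. In the observed decay channel this signal also interferes with the fusion background, whose accepted density we call $n_\text{bg}$. For a mass window centered on the peak, $\int\dd m^2/D=-i\pi$. The interference density then obeys $|\delta n|\le L\,|\sum_Xu_XF_{0,X}^\dagger\rho\,G|$, summed over accepted states of any spin. The Cauchy-Schwarz inequality gives $\delta n^2\le2\pi\Gamma_H\,n\,\dd n_\text{bg}/\dd m$, so this effect adds at most $(2\pi\Gamma_H\,\dd N_\text{bg}/\dd m)^{1/2}$ to $\eta$. Its Standard Model part is calculable, and the sidebands constrain any other part. Like Ref.~\cite{bkpt}, we omit it below.

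\subsection{LHC reach}
\label{sec:bound_reach}

We take over the $H\to\tau\tau$ analysis of Ref.~\cite{bkpt}, which has $N=1349$ and $I=359$ for $100~\ifb$. These inputs are idealized, but they allow a direct comparison. Standard Model cuts belong to the calculable prediction, so we consider a new channel with $\Gamma_\text{new}=0.5~\mev$. This is 12\% of the Standard Model width, the size of the limits on invisible and undetected decays in global fits~\cite{atlasnature}. Equation~\eqref{eq:bound} becomes
\begin{align}
\eta=0.21\left(\frac{\Gamma_\text{new}}{0.5~\mev}\;\frac{r}{0.01/\gev}\;\frac{L}{100~\ifb}\right)^{1/2}\; .
\label{eq:eta}
\end{align}
Three reference values of $r$ show what this means:
\begin{enumerate}
\item A two-body amplitude of electroweak strength, $g^2$, is $2/v$ times the Higgs vertex $g\,m_W$. With the two-body phase space $1/(8\pi)$ it gives $r=m_H/(2\pi^2v^2)\approx10^{-4}/\gev$ and $\eta=0.02$.
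\item ATLAS excludes an invisible WBF signal above about 0.15 of the Higgs production rate~\cite{atlasinv}. For an invisible continuum at least $15~\gev$ wide, this suggests $r\lesssim10^{-2}/\gev$ and $\eta\lesssim0.21$. The translation is an estimate, because the search and the $CP$ analysis weight phase space differently.
\item For $r=1/\gev$ the new process matches the entire WBF Higgs rate in each GeV of mass. Even then $\eta$ is only 2.1.
\end{enumerate}
The corresponding values of $I_\text{eff}$ are 345, 247, and 38. The WBF measurement outperforms $ZH$ production as long as $(1+\eta)^2<359/5.3$, or $r<12/\gev$.

With more data $\eta$ grows like $\sqrt L$, while the bias on $\theta$ remains below $\eta/\sqrt I$. For the first two reference values this bias is 0.0011 and 0.011. Conversely, an expected fake signal of five standard deviations at $3~\mathrm{ab}^{-1}$ requires $r\ge0.2/\gev$.\bigskip

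The bound also closes the nearly blind direction found in Ref.~\cite{bkpt}. Consider a constant $t=\Imag f_{WW}\,v^2/\Lambda^2$. The resulting $\Imag G$ equals the shift $\delta G$ that a real coefficient of the same size would produce. That shift changes the density by $\delta n=2L\epsilon\Real(G^\dagger\rho\,\delta G)$, so
\begin{align}
\int\frac{\delta n^2}{n+b}\le4\,\|\delta G\|^2\le\eta^2\; .
\end{align}
The left side is the Fisher distance squared for the \emph{real} coefficient. The published information on real couplings thus limits the imaginary ones.

We allow for an additional overall phase of the vertex by profiling over $f_{\phi,2}$, which rescales the signal. The entries of Ref.~\cite{bkpt} give $(321-54^2/4942)\,t^2\le\eta^2$, or
\begin{align}
|t|\le0.056\,\eta\; .
\end{align}
For our first two reference values this is 0.0012 and 0.012, far below the statistical error $1/\sqrt{23}=0.21$ on $t$. The mixed entry for $\theta$ and $t$ is $-81$, so the fake significance in the optimal observable is at most $81|t|/\sqrt{359}\le0.24\,\eta$. For this particular shape the general bound is conservative by a factor of four.

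\section{A null test in the Dalitz plot}
\label{sec:null}

The bound needs a limit on $r$, which is hard to obtain for final states hidden under QCD backgrounds. We now construct a test which needs neither $r$ nor the assumption of an isolated resonance.

Let $P_i$ be the proton momenta, $x_i=-Q_i^2/(2P_i\cdot q_i)$ the Bjorken variables, $k_i=x_iP_i$, and $\hat s=2k_1\cdot k_2$. We collect four variables in $z=(x_1,x_2,Q_1^2,Q_2^2)$ and define
\begin{align}
\cosh\chi=\frac{m_H^2+Q_1^2+Q_2^2}{2Q_1Q_2}\; ,\qquad
c_1=\frac{2k_1\cdot q_2-q_1\cdot q_2}{Q_1Q_2\sinh\chi}\; ,\qquad
c_2=\frac{2k_2\cdot q_1-q_1\cdot q_2}{Q_1Q_2\sinh\chi}\; .
\label{eq:ci}
\end{align}
Physical events have $c_i\ge1$, and we write $s_i=\sqrt{c_i^2-1}$. At leading order $m_{j_1H}^2=2k_1\cdot q_2-Q_2^2$, and similarly for the second jet. At fixed $z$, the $(c_1,c_2)$ plane is therefore a shifted and rescaled $Hjj$ Dalitz plot.

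\subsection{CP observables}

Up to rotations about the beam, each allowed $(z,c_1,c_2)$ corresponds to two mirror-image events. They differ in the sign $\tau$ of $\epsilon_{\mu\nu\rho\sigma}k_1^\mu k_2^\nu q_1^\rho q_2^\sigma$, which is the sign of $\Delta\phi_{jj}$ up to a convention. We define the asymmetry density
\begin{align}
A(z,c_1,c_2)=\frac{\dd\sigma_{\tau=+}-\dd\sigma_{\tau=-}}{\dd z\,\dd c_1\,\dd c_2}\; .
\end{align}
Our second result is that $CP$ conservation implies
\begin{align}
A=\alpha_1(z)\,c_1+\alpha_2(z)\,c_2\; ,
\label{eq:plane}
\end{align}
for arbitrary complex form factors and parton densities, in each of two cases:
\begin{enumerate}
\item to all orders in factorized QCD, if the $HWW$ vertex is invariant under $W^+\leftrightarrow W^-$. This includes any custodially symmetric Higgs sector, and all $CP$-even operators of Ref.~\cite{bkpt} with complex coefficients;
\item at leading order for every $CP$-conserving vertex, once $A$ is averaged over $x_1\leftrightarrow x_2$ at fixed $Q_i$ and $c_i$. Both parton densities are evaluated at a common scale, such as $m_H$ or $\sqrt{Q_1Q_2}$.
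\end{enumerate}
Rescattering can tilt the plane in Eq.~\eqref{eq:plane}, but cannot move it away from the origin.\bigskip

To derive this, we start from the leading-order expression obtained in Appendix~\ref{app:amp},
\begin{align}
A=\sum_\text{channels}W(z)\Big\{&(h_1c_2+h_2c_1)\,\Imag\!\left[G_0^*(G_++G_-)\right]\notag\\
&+(c_1c_2+h_1h_2)\,\Imag\!\left[G_0^*(G_+-G_-)\right]+s_1s_2\cos\varphi\;\Imag\!\left[G_-^*G_+\right]\Big\}\; .
\label{eq:master}
\end{align}
The sum runs over parton flavors and helicities $h_i=\pm1$, with weights $W\ge0$ that depend only on $z$. For neutral currents, $G_\lambda$ stands for a real linear combination of the $Z$ and photon form factors. The angle $\varphi$ is fixed by
\begin{align}
\frac{2\hat s}{Q_1Q_2}=(c_1c_2+1)\cosh\chi-s_1s_2\cos\varphi+(c_1+c_2)\sinh\chi\; .
\label{eq:shat}
\end{align}

In the first case, Eq.~\eqref{eq:cp} gives $G_+=G_-$ in all channels. The second line of Eq.~\eqref{eq:master} vanishes, and the first has the form of Eq.~\eqref{eq:plane}. Factorized QCD corrections change the weights and add longitudinal channels. Appendix~\ref{app:amp} shows that these contribute the first line with $h_i=0$, so the form is preserved.

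In the second case, the neutral channels still have $G_+=G_-$. The average over $x_1\leftrightarrow x_2$ leaves $\hat s$ and $\varphi$ unchanged, and gives equal weights to the charged channels with incoming partons $(p,p')$ and $(p',p)$. Going from one to the other exchanges $h_1$ with $h_2$ and reverses both $W$ charges. By Eq.~\eqref{eq:cp}, the latter exchanges $G_+$ and $G_-$. The second line of Eq.~\eqref{eq:master} is odd under this operation and cancels in the sum. This completes the derivation of Eq.~\eqref{eq:plane}.\bigskip

A $CP$-odd coupling does move the plane. The Standard Model vertex plus such a coupling has $G_0=G_\text{SM}\cosh\chi$ and $G_\pm=-G_\text{SM}\pm i\delta$, with real $\delta\propto\theta\,Q_1Q_2\sinh\chi$. Inserting this and Eq.~\eqref{eq:shat} into Eq.~\eqref{eq:master} gives
\begin{align}
A=\sum_\text{channels}2W\,G_\text{SM}\,\delta\left[\frac{2\hat s}{Q_1Q_2}-(1-h_1h_2)\cosh\chi-(c_1+c_2)\sinh\chi\right]\; .
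\label{eq:signal}
\end{align}
Since $c_1c_2-s_1s_2\ge1$, Eq.~\eqref{eq:shat} implies $\hat s\ge Q_1Q_2(\cosh\chi+\sinh\chi)$. The square bracket is therefore strictly positive at $c_1=c_2=0$, and all $WW$ channels contribute to the intercept with the same sign.

We can now isolate the intercept. Any observable
\begin{align}
O=\tau\,w(z,c_1,c_2)\qquad\text{with}\qquad\int\dd c_1\dd c_2\;\epsilon\,w\,c_i=0\quad\text{for }i=1,2\text{ and all }z
\label{eq:null}
\end{align}
has a vanishing expectation value if $CP$ is conserved. In the second case $\epsilon w$ must also be symmetric under $x_1\leftrightarrow x_2$, which a symmetric selection can ensure. The conditions involve only the kinematic boundary and the efficiency.

Within factorized WBF, $O$ is thus a genuine $CP$-odd observable in the sense of Ref.~\cite{bkpt}. It does not need a $CP$-symmetric initial state, because it relies on the spin structure of the exchanged currents instead.

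\subsection{LHC reach}
\label{sec:null_reach}

The best weight follows from an orthogonal projection, as for optimal observables with nuisance parameters~\cite{optimal}. We work at leading order, and write Eq.~\eqref{eq:signal} as $A=\theta\,(a_0+a_1c_1+a_2c_2)$. Let $\Sigma(z,c_1,c_2)$ be the accepted event density, including backgrounds and summed over $\tau$. At fixed $z$ we define
\begin{align}
(f,f')=\int\dd c_1\dd c_2\;\frac{\epsilon^2}{\Sigma}\,f\,f'\; ,\qquad M_{ij}=(c_i,c_j)\; ,\qquad
\omega=1-\sum_{ij}c_i\,(M^{-1})_{ij}\,(c_j,1)\; .
\end{align}
The function $\omega$ is the part of the constant function orthogonal to $c_1$ and $c_2$.

For $w=\epsilon f/\Sigma$, the conditions in Eq.~\eqref{eq:null} read $(f,c_i)=0$. The sum of $O$ over events then has mean $\theta L\int\dd z\,a_0\,(f,\omega)$ and variance $\int\dd z\,(f,f)$. By the Cauchy-Schwarz inequality, the optimal weight and its information are
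\begin{align}
w=\frac{\epsilon\,a_0\,\omega}{\Sigma}\qquad\text{and}\qquad I_0=L^2\int\dd z\;a_0^2\,(\omega,\omega)\; .
\label{eq:optimal}
\end{align}
The functions $1$, $c_1$, and $c_2$ are linearly independent on any open region, so $I_0>0$ unless $a_0$ vanishes identically. An incorrect model for $\Sigma$ or $a_0$ costs sensitivity, but does not spoil Eq.~\eqref{eq:null}.\bigskip

The cost of the projection can be computed for $\hat s\to\infty$ at fixed $Q_i$, without backgrounds. We write $c_{1,2}=R\,e^{\pm y}$ and accept all events with $|y|\le Y$. In this limit $|y|$ is the absolute Higgs rapidity in the partonic rest frame, and Eq.~\eqref{eq:shat} reduces to $R^2(\cosh\chi-\cos\varphi)=2\hat s/(Q_1Q_2)$. Both the Standard Model matrix element and Eq.~\eqref{eq:signal} become constant at fixed $z$.

The measure in $(f,f')$ is then proportional to $R^3|\sin\varphi|\,\dd R\,\dd y$. Since $\varphi$ depends only on $R$, it factorizes and is flat in $y$. Of the two directions $R\cosh y$ and $R\sinh y$, only the first overlaps with a constant. Denoting averages in this measure by brackets, the retained fraction of the information at each $z$ is
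\begin{align}
\frac{I_0}{I}=1-\frac{\langle R\rangle^2}{\langle R^2\rangle}\,\frac{\langle\cosh y\rangle^2}{\langle\cosh^2y\rangle}\;\ge\;1-\frac{4\sinh^2Y}{Y\,(2Y+\sinh2Y)}\; .
\label{eq:fraction}
\end{align}
The right side is 1.8\%, 7.1\%, and 16\% for $Y=1$, $1.5$, and $2$, and it approaches unity for large $Y$.

To match the $ZH$ information, a fraction $5.3/359=1.5\%$ is enough. This suggests that the null test can exceed the $ZH$ reach, but Eq.~\eqref{eq:fraction} is an asymptotic statement and does not prove it at LHC energies. A realistic number requires a simulation of Eq.~\eqref{eq:optimal}. It also requires a treatment of the jet resolution and jet assignment, because Eq.~\eqref{eq:plane} refers to the true momenta.

\section{Comparison and summary}
\label{sec:summary}

\begin{table}[t]
\centering
\begin{tabular}{lllrr}
\toprule
& Test & Absorptive part & $I_\text{eff}$ & $\Lambda/\sqrt f$ [GeV]\\
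\midrule
Ref.~\cite{bkpt} & WBF & assumed absent & 359 & 1070\\
& WBF, profiled & constant $\Imag f_{WW}$ & 74 & 720\\
& $ZH$ & arbitrary & 5.3 & 370\\
& $H\to4\ell$ & arbitrary & 0.5 & 210\\
\midrule
Eq.~\eqref{eq:bound} & WBF & any shape, $r\le10^{-4}/\gev$ & 345 & 1060\\
& WBF & any shape, $r\le10^{-2}/\gev$ & 247 & 975\\
& WBF & any shape, $r\le1/\gev$ & 38 & 610\\
\bottomrule
\end{tabular}
\caption{Information on $f_{W\widetilde W}v^2/\Lambda^2$ for $100~\ifb$, and the corresponding reach $v\,I_\text{eff}^{1/4}$. The profiled entry is $359-81^2/23$, computed from the rounded matrix of Ref.~\cite{bkpt}. The last three rows use Eq.~\eqref{eq:ieff} with $\Gamma_\text{new}\le0.5~\mev$.}
\label{tab:summary}
\end{table}

Tests of $CP$ in the Higgs-gauge sector have faced a choice between the reach of WBF and the clean interpretation of $ZH$ production. For rescattering in the $HVV$ vertex, we have given two ways to avoid this choice:
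\begin{enumerate}
\item The unitarity bound applies to existing WBF analyses, with no change of observable. It converts the assumption of negligible rescattering into a systematic uncertainty, determined by the Higgs partial widths and the fusion continuum.
\item The Dalitz-plot test needs no information about the intermediate states. It gives up part of the sensitivity, and in return vanishes for $CP$-conserving form factors of any size and phase.
\end{enumerate}

Table~\ref{tab:summary} compares the first approach with the results of Ref.~\cite{bkpt}. For $r\le0.01/\gev$ it retains more than two thirds of the full WBF information. This is over three times the result of profiling a single constant phase, and over forty times the information in $ZH$ production.

The limitations are the following. The bound is conditional on a limit for $r$ and on an isolated Higgs pole. The null test is free of both conditions, but we have quantified its reach only at high energy. Both results rest on factorization, so non-factorizable corrections must be added to the prediction. Within this scope, WBF alone can establish $CP$ violation in the Higgs-gauge sector.

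\appendix

\section{Analytic form of the asymmetry}
\label{app:amp}

We use a frame in which
\begin{align}
q_1=Q_1\,(0,0,0,1)\qquad\text{and}\qquad q_2=Q_2\,(\sinh\chi,0,0,-\cosh\chi)\; .
\end{align}
The unit vectors $\hat n_1=(1,0,0,0)$ and $\hat n_2=(\cosh\chi,0,0,-\sinh\chi)$ are orthogonal to $q_1$ and $q_2$, respectively. The vectors $K_i=2k_i-q_i$ obey $K_i\cdot q_i=0$ and $K_i^2=Q_i^2$, so
\begin{align}
K_i=Q_i\,(c_i\,\hat n_i+s_i\,e_i)\; ,\qquad e_i=(0,\cos\varphi_i,\sin\varphi_i,0)\; ,
\end{align}
with $c_i$ as in Eq.~\eqref{eq:ci}. We set $\varphi=\varphi_1-\varphi_2$ and $e_i'=\partial e_i/\partial\varphi_i$. Expanding $2\hat s=(K_1+q_1)\cdot(K_2+q_2)$ gives Eq.~\eqref{eq:shat}.

Three polarization vectors describe the emission from each proton,
\begin{align}
j_1=\ell_1\hat n_1+t_1e_1+ih_1e_1'\; ,\qquad j_2=\ell_2\hat n_2+t_2e_2-ih_2e_2'\; .
\end{align}
Here $(\ell_i,t_i)=(s_i,c_i)$ for $h_i=\pm1$, and $(\ell_i,t_i)=(c_i,s_i)$ for $h_i=0$. The first two vectors are proportional to the tree-level quark currents, and the third is $K_i/Q_i$.

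The three tensors $j^\mu j^{\nu*}$ span all conserved tensors built from $P_i$ and $q_i$. To all orders in QCD, the hadronic tensor is therefore a sum of them, with non-negative coefficients depending on $x_i$ and $Q_i^2$. For neutral currents each coefficient is a positive semidefinite matrix in the space of $\gamma$ and $Z$, which is real by time reversal invariance of QCD~\cite{christlee}. We diagonalize it with real eigenvectors. The spacelike propagators are real as well.

The cross section is then a sum of terms $|\mathcal M|^2$ with non-negative weights depending only on $z$. Each term involves a real linear combination of the form factors. We define the transverse form factors by contracting $j_1$ with $(0,1,\mp i,0)/\sqrt2$ and $j_2$ with its complex conjugate, and obtain
\begin{align}
\mathcal M=G_0\,\ell_1\ell_2+\frac{G_+}2\,(t_1+h_1)(t_2+h_2)\,e^{-i\varphi}+\frac{G_-}2\,(t_1-h_1)(t_2-h_2)\,e^{i\varphi}\; .
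\label{eq:amp}
\end{align}
The mirror image has $\varphi\to-\varphi$, which conjugates the coefficient of each $G_\lambda$. This proves Eq.~\eqref{eq:rho}.

The tensor $g^{\mu\nu}$ corresponds to $(G_0,G_\pm)=(\cosh\chi,-1)$. The tensor $\epsilon^{\mu\nu\rho\sigma}q_{1\rho}q_{2\sigma}$ corresponds to $G_0=0$ and $G_\pm\propto\pm iQ_1Q_2\sinh\chi$. These are the values used for Eq.~\eqref{eq:signal}.

For $h_i=\pm1$ we square Eq.~\eqref{eq:amp} and use $(c_i+h_i)(c_i-h_i)=s_i^2$. The part odd in $\varphi$ is $s_1s_2\sin\varphi$ times the curly bracket in Eq.~\eqref{eq:master}. For $G_+=G_-$ and any $h_i\in\{0,\pm1\}$, the odd part is
\begin{align}
2\Imag(G_0^*G_+)\,\ell_1\ell_2\,(h_1t_2+h_2t_1)\sin\varphi=2\Imag(G_0^*G_+)\,s_1s_2\,(h_1c_2+h_2c_1)\sin\varphi\; ,
\end{align}
because $\ell_it_i=s_ic_i$ and $h_i\ell_i=h_is_i$ in all cases.\bigskip

It remains to compute the phase space, $\dd^4q_1\,\dd^4q_2\,\delta\big((q_1+q_2)^2-m_H^2\big)$. With transverse components taken relative to the beams, $\dd^4q_i\propto\dd(P_1\cdot q_i)\,\dd(P_2\cdot q_i)\,\dd^2q_{Ti}$. After integrating over the overall azimuth, each sign $\tau$ contributes
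\begin{align}
\dd^2q_{T1}\,\dd^2q_{T2}\to\frac\pi2\,\frac{\dd q_{T1}^2\;\dd q_{T2}^2\;\dd(\vec q_{T1}\cdot\vec q_{T2})}{|\vec q_{T1}\times\vec q_{T2}|}\; .
\end{align}
At fixed longitudinal components, the three transverse products differ from $Q_1^2$, $Q_2^2$, and $-q_1\cdot q_2$ only by shifts. The delta function removes $q_1\cdot q_2$. We trade $P_i\cdot q_i$ for $x_i$, and $P_1\cdot q_2$ and $P_2\cdot q_1$ for $c_1$ and $c_2$. The Jacobian of this change depends only on $z$.

Evaluating $\epsilon_{\mu\nu\rho\sigma}k_1^\mu k_2^\nu q_1^\rho q_2^\sigma$ in the laboratory and in the frame above gives
\begin{align}
|\vec q_{T1}\times\vec q_{T2}|=\frac{Q_1^2Q_2^2\sinh\chi}{2\hat s}\;s_1s_2\,|\sin\varphi|\; .
\end{align}
The phase space is thus a positive function of $z$ times $\dd z\,\dd c_1\dd c_2/(s_1s_2|\sin\varphi|)$. Its denominator cancels the common factor in the odd part of $|\mathcal M|^2$. With the convention $\tau=\mathrm{sign}(\sin\varphi)$, this gives Eq.~\eqref{eq:master}.

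\section{Watson's theorem for two spacelike bosons}
\label{app:watson}

Let $J_1$ and $J_2$ be the currents to which the two bosons couple. The fusion amplitudes are the projections onto out-states of
\begin{align}
|\psi^{\mu\nu}\rangle=i\int\dd^4x\,\dd^4x'\;e^{-iq_1\cdot x-iq_2\cdot x'}\;T\,J_1^\mu(x)J_2^\nu(x')\,|0\rangle\; ,
\end{align}
plus local contact terms. The time-ordered and anti-time-ordered products add up to the anticommutator. Its Fourier transform annihilates the vacuum, because no state has the spacelike momentum $q_1$ or $q_2$. We may therefore replace $iT$ by $-i\bar T$.

We work in the rest frame of $q_1+q_2$, with both bosons along the third axis. Let $\Theta$ be time reversal followed by a rotation by $\pi$ about the second axis, and let $\mathcal R=\mathrm{diag}(1,1,-1,1)$. In a $CP$-conserving theory,
\begin{align}
\Theta\,J^\mu(x)\,\Theta^{-1}=\mathcal R^\mu{}_\nu\,J^\nu(-\mathcal Rx)\; .
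\end{align}
The antiunitary operator $\Theta$ turns $iT$ into $-i\bar T$, which we have just seen to be equivalent. It leaves both momenta unchanged. The polarization vectors $\hat n_i$ and $(0,1,\mp i,0)/\sqrt2$ are invariant under $\mathcal R$ combined with complex conjugation. Each helicity component therefore obeys $\Theta|\psi\rangle=|\psi\rangle$, and so do the contact terms of a time-reversal-invariant Lagrangian.

Since $\Theta^2=1$, we can choose a spin-0 basis with $\Theta|X,\text{out}\rangle=|X,\text{in}\rangle$. In this basis $S_{XX'}=\langle X,\text{out}|X',\text{in}\rangle$ is symmetric, and $\langle X,\text{in}|\psi\rangle=F_X^*$. Inserting a complete set of in-states into $F_X=\langle X,\text{out}|\psi\rangle$ gives Eq.~\eqref{eq:watson}.

\end{document}
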